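\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\Vs}{V_{\mathrm{sum}}}
\newcommand{\Vl}{V_{\mathrm{lim}}}
\newcommand{\Vc}{V_{\mathrm{cl}}}

\title{The duality problem for Vovk's outer measures\\ on continuous paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three pathwise superhedging prices are in use on $C([0,T];\R^d)$: Vovk's original outer measure, its modification by Perkowski and Pr\"omel, and Vovk's $\liminf$-closed price. For each of them we decide whether it equals the supremum over local martingale measures. The first does not, even for bounded continuous claims. The second does for all nonnegative lower semicontinuous claims, but it gives measure one to a closed set that is null under every local martingale measure. The third does for all nonnegative Borel claims, with no $\sigma$-compactness assumption. In particular, the three notions of a ``typical price path'' are pairwise different. The first two outer measures had been expected to coincide.
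\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\Omega=C([0,T];\R^d)$ with the uniform norm, and let $S$ be the coordinate process. Let $\cM$ be the set of laws under which $S-S_0$ is a local martingale.

A \emph{simple strategy} is a process $H=\sum_{k\ge0}h_k\one_{(\tau_k,\tau_{k+1}]}$. Here $0\le\tau_0\le\tau_1\le\dots\le T$ are stopping times, $\tau_k(\omega)=T$ for all large $k$ (depending on $\omega$), and $h_k$ is bounded and measurable at time $\tau_k$. A \emph{capital process} is a process $L=L_0+H\cdot S$, with $L_0$ constant and $H$ simple, that is nonnegative at all times on all paths.

Some authors use the raw filtration $(\mathcal F_t)$ of $S$, and others its right-continuous version. Our results hold for both: we construct hedges in the former and prove lower bounds in the latter.

Let $\cC_c$ be the set of terminal values of capital processes with $L_0\le c$. Let $\overline{\cC}_c$ be the smallest class containing $\cC_c$ and closed under pointwise $\liminf$ of sequences. For $F:\Omega\to[0,\infty]$ put
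\begin{align*}
\Vs(F)&=\inf\Big\{\textstyle\sum_n c_n:\ F\le\sum_n Z_n\text{ for some }Z_n\in\cC_{c_n}\Big\},\\
\Vl(F)&=\inf\Big\{c:\ F\le\liminf_n Z_n\text{ for some }Z_n\in\cC_c\Big\},\\
\Vc(F)&=\inf\big\{c:\ F\le Z\text{ for some }Z\in\overline{\cC}_c\big\}.
\end{align*}
The inequalities must hold on every path. We identify sets with their indicators. These prices are due to Vovk \cite{V12}, Perkowski and Pr\"omel \cite{PP}, and Vovk \cite{V16}, respectively. A property holds for \emph{typical price paths} if the set where it fails has price zero.

For universally measurable $F\ge0$ let $\cE(F)=\sup_{P\in\cM}\E_P F$. Capital processes are supermartingales under each $P\in\cM$, so Fatou's lemma gives
\begin{equation}\label{chain}
\cE(F)\le\Vc(F)\le\Vl(F)\le\Vs(F).
\end{equation}
The duality problem asks which of these inequalities are equalities. Vovk \cite{V16} treats $\Vc$ for lower semicontinuous claims and leaves the two older definitions for future work. Bartl, Kupper, Pr\"omel and Tangpi \cite[Section 2.1]{BKPT} record that only $\cE\le\Vl\le\Vs$ is known for measurable subsets of $\Omega$. They add that one would expect the outer measures $\Vl$ and $\Vs$ to coincide.

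\subsection{Previous results}

To our knowledge the best previous results are the following.
\begin{itemize}
\item For one asset and claims invariant under time changes, duality was proved by Vovk \cite{V12} and by Beiglb\"ock, Cox, Huesmann, Perkowski and Pr\"omel \cite{BCHPP}. For uniformly continuous claims there are the dualities of Dolinsky and Soner \cite{DS} and Hou and Ob{\l}\'oj \cite{HO}, which use strategies of finite variation.
\item Vovk \cite{V16} proved $\Vc=\cE$ for lower semicontinuous claims on one nonnegative asset.
\item Bartl, Kupper, Pr\"omel and Tangpi \cite{BKPT} replace $\Omega$ by a \emph{$\sigma$-compact} set of paths that is stable under stopping. There they prove $\Vl=\cE$ for limits inferior of continuous claims, in particular for closed sets. They also show that a single simple strategy is not enough for an unbounded claim of this type.
\item Bartl, Kupper and Neufeld \cite{BKN} prove $\Vc=\cE$ for Borel claims when $d=1$ and the paths are restricted to a prediction set. That set must be defined by a \emph{$\sigma$-compact} set of pairs (path, quadratic variation) that is stable under stopping.
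\item Cheridito, Kiiski, Pr\"omel and Soner \cite{CKPS} work on sets of c\`adl\`ag paths that are closed in Jakubowski's topology, with a moment assumption and a different admissibility condition. They obtain duality with one $\liminf$ for claims that are upper semicontinuous in a version of that topology, and with the $\liminf$-closure for Borel claims. They also show that one $\liminf$ can fail in their framework. The continuous paths are not closed in their topology.
\end{itemize}

\subsection{New results}

The following theorems hold for all $T>0$ and $d\ge1$.

\begin{mainthm}\label{A}
\begin{enumerate}
\item[(i)] There is a closed set $C_1\subset\Omega$ with $\cE(C_1)=0$ and $\Vl(C_1)=1$.
\item[(ii)] There is a closed set $C_2\subset\Omega$ with $\Vl(C_2)=0$ and $\Vs(C_2)=1$. Moreover, for every $\varepsilon>0$ there are an open set $O$ and a continuous $F:\Omega\to[0,1]$ with
\[
\Vl(F)\le\Vl(O)\le\varepsilon,\qquad \Vs(F)=\Vs(O)=1 .
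\]
\end{enumerate}
\end{mainthm}

A function $F$ is \emph{upper semianalytic} if all sets $\{F>a\}$ are analytic. Every Borel function has this property. A set $\Xi$ of paths is \emph{stable under stopping} if $\omega\in\Xi$ implies $\omega(\cdot\wedge t)\in\Xi$ for all $t$.

\begin{mainthm}\label{B}
\begin{enumerate}
\item[(i)] $\Vl(F)=\cE(F)$ for every lower semicontinuous $F:\Omega\to[0,\infty]$.
\item[(ii)] $\Vc(F)=\cE(F)$ for every upper semianalytic $F:\Omega\to[0,\infty]$. More generally, if $\Xi\subset\Omega$ is nonempty, analytic and stable under stopping, then
\[
\Vc(F\one_\Xi)=\sup\{\E_PF:\ P\in\cM,\ P(\Xi)=1\}.
\]
\end{enumerate}
\end{mainthm}

By Fatou's lemma, the value in (ii) does not change if capital is required to be nonnegative only on $\Xi$, as in \cite{BKN}. Thus (ii) removes the $\sigma$-compactness assumption from the Borel duality of \cite{BKN}. By Theorem \ref{A}(i), that assumption cannot be removed from \cite{BKPT}. The table shows whether duality holds for all nonnegative claims in a given class.

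\begin{center}
\begin{tabular}{c|cccc}
&bounded continuous&lower semicont.&upper semicont.&Borel\\ \hline
$\Vs$&no&no&no&no\\
$\Vl$&yes&yes&no&no\\
$\Vc$&yes&yes&yes&yes
\end{tabular}
\end{center}

\subsection{Method}

Our starting point is the extension scheme of Hu and Peng \cite{HP}. They extend a sublinear conditional expectation first to decreasing limits of regular random variables, using weak compactness, and then to increasing limits of these. Since $\liminf_n=\sup_m\inf_{n\ge m}$, the price $\Vl$ allows one round of this scheme on the hedging side, while $\Vc$ allows it to be repeated indefinitely.

The set $\cM$ is not weakly compact. In Section \ref{sec:pos} we therefore run the scheme on a compact space of reparametrised paths, and return to calendar time by a stopping argument. As in \cite{Kel,BKN,CKPS}, Choquet's theorem gives the passage to measurable claims. Time changes are also used in \cite{V12,V16}.

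Sections \ref{sec:block}--\ref{sec:neg} show that one round is not enough. We construct a bet that any \emph{given} bounded capital process can be made to miss. We then arrange infinitely many such bets, accumulating at time zero, against a whole sequence of capital processes. This uses Baire category in a variant of Ellentuck's topology \cite{El}. The use of category against a pointwise limiting procedure was suggested by Blackwell's theorem \cite{Bl}.

A linear change of time does not affect the statements. We take $T=2$ in Sections \ref{sec:block}--\ref{sec:neg} and $T=1$ in Section \ref{sec:pos}. Section \ref{sec:pos} does not depend on Sections \ref{sec:block}--\ref{sec:neg}.

\section{A bet that a given strategy misses}\label{sec:block}

In the counterexamples all sets depend only on the first coordinate, and all random paths move only in that coordinate. We therefore write them for $d=1$. We use two properties of a capital process $L=L_0+H\cdot S$:
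\begin{itemize}
\item For $t>0$, both $H_t(\omega)$ and $L_t(\omega)$ depend only on $\omega|_{[0,t]}$. By left continuity this also holds for the right-continuous filtration.
\item $\sup_t|H_t(\omega)|<\infty$ for every $\omega$.
\end{itemize}

Fix an interval $J=[a,b]\subset[0,1]$ of length $|J|>0$. Put $t_j=b-2^{-j}|J|$ for $j\ge0$ and $w_j=j/|J|$ for $j\ge1$. Define
\[
Y_t=\sum_{j\ge1}w_j\,(S_{t\wedge t_j}-S_{t\wedge t_{j-1}}),\qquad a\le t<b,
\]
which is a finite sum. The set
\[
G_J=\Big\{\omega:\ \text{for some }t\in[a,b),\ \ Y_t>1\text{ and }\min_{[a,t]}Y>-1\Big\}
\]
is open. Let $\sigma$ be the first time $Y$ hits $\{-1,1\}$, and put $\xi_J=\liminf_jY_{t_j\wedge\sigma}$. This variable is $\mathcal F_b$-measurable and takes values in $[-1,1]$. It equals $1$ on $G_J$, and it equals $0$ on paths that are constant on $J$. Under $P\in\cM$ the process $Y_{\cdot\wedge\sigma}$ is a bounded martingale on $[a,b)$ starting at zero. Hence
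\begin{equation}\label{fair}
\E_P[\xi_J\mid\mathcal F_a]=0,\qquad P(G_J\mid\mathcal F_a)\le\tfrac12 .
\end{equation}

Next we define random paths that move only on $J$. Let $W$ be a Brownian motion on $[0,1]$, and let $v$ be a sequence $0=v_0\le v_1\le\dots\le1$. Define a continuous clock by
\[
\gamma(t)=\min\Big(v_j,\ v_{j-1}+\frac{t-t_{j-1}}{t_j-t_{j-1}}\Big),\qquad t_{j-1}\le t\le t_j,
\]
with $\gamma=0$ before $a$ and $\gamma=\lim_j v_j$ from time $b$ on. Put
\[
X^{J,v}_t=\int_0^{\gamma(t)}\sum_{j\ge1}w_j^{-1}\one_{(v_{j-1},v_j]}(u)\,dW_u .
\]
This is a continuous martingale. It satisfies $Y_t(X^{J,v})=W_{\gamma(t)}$, and $\E\|X^{J,v}\|\le2|J|$ by Doob's inequality.

Call $v$ a \emph{profile} if its terms are rational and eventually equal to $1$. The set $\mathcal V$ of profiles is countable. For a profile $v$, the event $\{X^{J,v}\in G_J\}$ is
\[
\Gamma=\Big\{\text{for some }u\le1,\ \ W_u>1\text{ and }\min_{[0,u]}W>-1\Big\}.
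\]
Its probability $p$ lies in $(0,\frac12]$. Let $X^{J,v,+}$ and $X^{J,v,-}$ have the law of $X^{J,v}$ conditioned on $\Gamma$ and on $\Gamma^c$, respectively. Then
\begin{equation}\label{size}
X^{J,v,+}\in G_J\ \text{a.s.},\qquad \E\|X^{J,v,\pm}\|\le2|J|/p .
\end{equation}
Whenever we add random paths, they are taken independent. By \eqref{size}, a series of such paths over nonoverlapping intervals in $[0,1]$ converges uniformly almost surely.

\begin{lemma}\label{block}
Let $L$ be a capital process with values in $[0,1]$, and let $\eta$ be a random path that is constant on $[a,2]$. Write
\[
\ell=\E L_2(\eta),\qquad \ell(v,\pm)=\E L_2(\eta+X^{J,v,\pm}).
\]
Then:
\begin{enumerate}
\item[(a)] $p\,\ell(v,+)+(1-p)\,\ell(v,-)=\ell$ for every $v\in\mathcal V$;
\item[(b)] $\inf_{v\in\mathcal V}\ell(v,+)\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the filtration generated by $W$, with $\eta$ known at time zero. For $v_{j-1}<u\le v_j$ put
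\[
t(u)=t_{j-1}+(u-v_{j-1})(t_j-t_{j-1}),\qquad
\varphi^v_u=w_j^{-1}H_{t(u)}(\eta+X^{J,v}).
\]
If $v$ is a profile, $\varphi^v$ is an adapted left-continuous step process, and
\[
L_t(\eta+X^{J,v})=L_2(\eta)+\int_0^{\gamma(t)}\varphi^v\,dW,\qquad t\ge a.
\]
The stochastic integral is bounded by $1$ in absolute value, so it is a martingale and
\begin{equation}\label{L2}
\E\int_0^1(\varphi^v_u)^2\,du\le1 .
\end{equation}
Its mean is zero, which proves (a).

For (b), fix $\delta>0$. We construct a profile with
\begin{equation}\label{asleep}
\E\int_0^1\one\{|\varphi_u^v|>\delta\}\,du\le2\delta .
\end{equation}
Suppose $v_0,\dots,v_{j-1}$ have been chosen and $v_{j-1}<1$. For $u>v_{j-1}$, the path $\eta+X^{J,v}$ on $[0,t(u)]$ is the same for all continuations of $v$ with $v_j\ge u$. Hence $\varphi^v_u$ is also the same for all of them. Denote it by $\varphi^{(j)}_u$. The function
\[
q_j(u)=\mathbb P\big(|\varphi^{(j)}_r|>\delta\text{ for some }r\in(v_{j-1},u]\big),\qquad v_{j-1}\le u\le1,
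\]
is nondecreasing and vanishes at $v_{j-1}$.

If $q_j(1)\le\delta$, set $v_j=1$. Otherwise, two consecutive points of a fine rational grid give $v_{j-1}\le u_j<v_j\le1$ with
\[
q_j(u_j)\le\delta<q_j(v_j),\qquad v_j-u_j\le\delta2^{-j}.
\]
In both cases
\begin{equation}\label{step}
\E\int_{v_{j-1}}^{v_j}\one\{|\varphi^{(j)}_u|>\delta\}\,du\le\delta(v_j-v_{j-1})+\delta2^{-j}.
\end{equation}
The construction ends when $v_j=1$.

Suppose it never ends. The resulting sequence $v$ still defines a continuous path $\eta+X^{J,v}$, and for every $j$
\[
\mathbb P\Big(\sup_t|H_t(\eta+X^{J,v})|>\delta w_j\Big)\ge q_j(v_j)>\delta .
\]
This is impossible, because the supremum is finite and $w_j\to\infty$. So we obtain a profile, and summing \eqref{step} gives \eqref{asleep}.

By martingale representation, $\one_\Gamma=p+\int_0^1\zeta\,dW$ with $\zeta\in L^2(\mathbb P\otimes du)$. The process $\zeta$ does not depend on $v$ or $\delta$. Since $\Gamma$ is independent of $\eta$, the It\^o isometry and \eqref{L2} give
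\[
p\,(\ell(v,+)-\ell)=\E\int_0^1\varphi^v\zeta\,du
\le\delta\,\E\int_0^1|\zeta|\,du+\Big(\E\int_0^1\zeta^2\one\{|\varphi^v|>\delta\}\,du\Big)^{1/2}.
\]
By \eqref{asleep} and the integrability of $\zeta^2$, the right side tends to zero with $\delta$.
\end{proof}

\section{A category argument}\label{sec:cat}

A \emph{letter} is a triple $(m,v,\pm)$, with \emph{position} $m\in\N=\{1,2,\dots\}$, profile $v\in\mathcal V$, and a sign. A \emph{word} is a finite or infinite sequence of letters with strictly increasing positions. We write concatenation as juxtaposition. The set $\mathcal W$ of infinite words carries the product of the discrete topologies.

The \emph{score} of a finite word is its number of plus signs minus twice its number of minus signs. A word is \emph{balanced} if each of its finite initial segments has nonnegative score. Initial segments and concatenations of balanced words are balanced.

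\begin{proposition}\label{category}
Let $c\ge0$, and let $f_n:\mathcal W\to[0,1]$, $n\in\N$, be Borel. Suppose that for every $n$, every $\kappa=x_1x_2\cdots\in\mathcal W$, and every $m$ smaller than the position of $x_1$,
\begin{align}
&p\,f_n((m,v,+)\kappa)+(1-p)\,f_n((m,v,-)\kappa)=f_n(\kappa)\quad\text{for all }v\in\mathcal V,\label{W1}\\
&\inf_{v\in\mathcal V}f_n((m,v,+)\kappa)\le f_n(\kappa).\label{W2}
\end{align}
Suppose also that for every $n$ and every $x_1x_2\cdots\in\mathcal W$,
\begin{equation}\label{W3}
\limsup_{k\to\infty}f_n(x_kx_{k+1}\cdots)\le c.
\end{equation}
Then for every $\varepsilon>0$ there is a balanced $\kappa\in\mathcal W$ with $\liminf_nf_n(\kappa)\le c+2\varepsilon$.
\end{proposition}

Think of $f_n$ as a capital. The idea is to start where it is close to its generic minimum. By \eqref{W1}, a substantial gain on one letter forces a substantial loss on the opposite letter. By \eqref{W2}, balance can then be restored without undoing the loss. This would take the capital below its minimum.

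\begin{proof}
\emph{Step 1: a Baire topology.} For infinite $A\subset\N$, let $[A]$ be the set of balanced infinite words with all positions in $A$. If $s$ is a finite word whose positions are all below $\min A$, put $s[A]=\{s\kappa:\kappa\in[A]\}$. Let $\mathcal X$ be the union of these sets.

Call $k$ a \emph{cut} of $\kappa\in\mathcal X$ if deleting the first $k$ letters leaves a balanced word. The scores of the initial segments of $\kappa$ are integers bounded below. They therefore attain a minimum over every range $k\ge k_0$, and each such minimiser is a cut. So $\kappa$ has arbitrarily large cuts.

For a cut $k$, put $N_k(\kappa)=s[B]$, where $s$ consists of the first $k$ letters of $\kappa$ and $B$ is the set of its remaining positions. If $\kappa\in r[A]$ and the cut $k$ is at least the length of $r$, then
\[
\kappa\in N_k(\kappa)\subset r[A].
\]
Hence the sets $s[A]$ form a base for a topology on $\mathcal X$, and the $N_k(\kappa)$ form a neighbourhood base at $\kappa$. We use this topology from now on. It is finer than the product topology, so the sets $\{f_n\le y\}$ have the Baire property. The map $\kappa\mapsto s\kappa$ is a homeomorphism of $[A]$ onto $s[A]$.

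The space $\mathcal X$ is a Baire space. Indeed, let $U$ be nonempty and open, and let $U_i$ be dense and open. Choose decreasing sets $s_i[A_i]\subset U\cap U_i$ such that $s_{i+1}$ properly extends $s_i$. Each $s_i[A_i]$ is closed in the product topology of $\mathcal W$. It therefore contains the infinite word that extends all the $s_i$.

We say that a property holds \emph{generically} on an open set if it holds there outside a meagre set.

\medskip
\emph{Step 2: the generic minimum.} Define
\[
\mu_n(A)=\sup\{y:\ f_n\ge y\text{ generically on }[A]\}\in[0,1].
\]
If $B\subset A$, then $[B]$ is open in $[A]$, so $\mu_n(B)\ge\mu_n(A)$.

We claim that $\mu_n(A)\le c$. Otherwise, for some $y>c$, the set $M=[A]\cap\{f_n<y\}$ is meagre. There are countably many finite words $s$, so the set of all words $s\kappa$ with $\kappa\in M$ is also meagre. By \eqref{W3} and the existence of large cuts, this set contains $[A]$. This contradicts Step 1.

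Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$, and put $\mu(A)=\lim_{\mathcal U}\mu_n(A)$. Starting with $A_0=\N$, let
\[
\lambda_i=\sup\{\mu(B):B\subset A_i\text{ infinite}\},
\]
and choose an infinite $A_{i+1}\subset A_i$ with $\mu(A_{i+1})>\lambda_i-2^{-i}$. The $\lambda_i$ decrease to some $\lambda\le c$. Choose an infinite $A^*$ with $A^*\setminus A_i$ finite for every $i$, and write $A^*_m=A^*\cap(m,\infty)$.

For infinite $B\subset A^*$ we have $\mu(B)\le\mu(B\cap A_i)\le\lambda_i$. Also $\mu(A_m^*)\ge\mu(A_{i+1})$ for all large $m$. Therefore
\begin{equation}\label{stable}
\mu(B)\le\lambda\ \text{ for all infinite }B\subset A^*,\qquad \lim_{m\to\infty}\mu(A^*_m)=\lambda .
\end{equation}

Put $\delta_j=\varepsilon(p/2)^j$, and choose $m_j$ with $\mu(A^*_{m_j})>\lambda-\delta_j$. Then choose $a_1<a_2<\cdots$ in $A^*$ so that $A^*\cap(m_j,a_j)$ has at least $j+2$ elements. Let $A=\{a_1,a_2,\dots\}$.

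\medskip
\emph{Step 3: a local estimate.} Let $s=x_1\cdots x_k$ be a balanced word with positions in $A$. Let $B\subset A$ be infinite and above the positions of $s$. We show that for infinitely many $n$,
\begin{equation}\label{local}
s[B]\cap\{f_n\le\lambda+2\varepsilon\}\quad\text{is nonmeagre.}
\end{equation}
By \eqref{stable} and the choice of the $m_j$, all $n$ in some member of $\mathcal U$ satisfy
\begin{equation}\label{choice}
\mu_n(B)<\lambda+\varepsilon p^k,\qquad \mu_n(A^*_{m_j})>\lambda-\delta_j\quad(1\le j\le k).
\end{equation}
Fix such an $n$.

Let $r_j=\bar x_jx_{j+1}\cdots x_k$, where $\bar x_j$ is $x_j$ with its sign reversed. All positions of $r_j$ are at least $a_j$. Every initial segment of $r_j$ has score at least $-(j+2)$. This is because $s$ is balanced, $x_1\cdots x_{j-1}$ has score at most $j-1$, and reversing a sign changes the score by $3$.

Fix $j+2$ positions in $A^*\cap(m_j,a_j)$. If $u$ is any word with exactly these positions and only plus signs, then $ur_j$ is balanced. So $ur_j[B]$ is an open subset of $[A^*_{m_j}]$. There are countably many such $u$. By \eqref{choice}, for generic $\kappa\in[B]$ we have $f_n(ur_j\kappa)\ge\lambda-\delta_j$ for all of them. Applying \eqref{W2} $j+2$ times gives, for generic $\kappa\in[B]$,
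\begin{equation}\label{flip}
f_n(r_j\kappa)\ge\inf_uf_n(ur_j\kappa)\ge\lambda-\delta_j\qquad(1\le j\le k).
\end{equation}

By \eqref{choice}, the set of $\kappa\in[B]$ that satisfy both \eqref{flip} and $f_n(\kappa)<\lambda+\varepsilon p^k$ is nonmeagre. For such a $\kappa$, put
\[
e_j=(f_n(x_j\cdots x_k\kappa)-\lambda)^+\quad(j\le k),\qquad e_{k+1}=(f_n(\kappa)-\lambda)^+ .
\]
By \eqref{W1}, $f_n(x_{j+1}\cdots x_k\kappa)$ is a convex combination of $f_n(x_j\cdots x_k\kappa)$ and $f_n(r_j\kappa)$. Both weights are at least $p$. With \eqref{flip} this yields $p\,e_j\le e_{j+1}+\delta_j$. Hence
\[
e_1\le p^{-k}e_{k+1}+\sum_{j=1}^kp^{-j}\delta_j\le2\varepsilon ,
\]
which proves \eqref{local}.

\medskip
\emph{Step 4: conclusion.} Every nonempty open subset of $[A]$ contains a set $N_k(\kappa)$ with $\kappa\in[A]$. That set has the form $s[B]$ considered in Step 3. Thus, for each $N$, the set
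\[
[A]\cap\bigcup_{n\ge N}\{f_n\le\lambda+2\varepsilon\}
\]
is nonmeagre in every nonempty open subset of $[A]$. It has the Baire property, so it is comeagre in $[A]$. The intersection of these sets over $N$ is therefore nonempty. Since $\lambda\le c$, any $\kappa$ in the intersection is as required.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:neg}

A \emph{cheap cover} of a set $E$ is a sequence of $[0,1]$-valued capital processes $L^n$ such that $\sup_nL^n_0<1$ and $L^n_2\to1$ on $E$.

If $\Vl(E)<1$, then $E$ has a cheap cover: stop each capital process when it first reaches $1$. If $\Vs(E)<1$, apply the same stopping to the partial sums. This gives a cheap cover that is \emph{increasing}, in the sense that $L^n_t\le L^{n+1}_t$ everywhere.

\subsection{Two Borel sets}

\begin{proposition}\label{E1}
Let $J_m=[2^{-m},2^{1-m}]$ and
\[
E_1=\Big\{\omega:\ \lim_{M\to\infty}\prod_{m=1}^M\big(1+\tfrac12\xi_{J_m}(\omega)\big)=\infty\Big\}.
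\]
Then $\cE(E_1)=0$, and $E_1$ has no cheap cover.
\end{proposition}

\begin{proof}
By \eqref{fair}, each finite product has expectation $1$ under every $P\in\cM$. Fatou's lemma gives $P(E_1)=0$.

For $\kappa\in\mathcal W$, let $\eta_\kappa$ be the sum of independent paths $X^{J_m,v,\pm}$, one for each letter $(m,v,\pm)$ of $\kappa$. Note that the first letter acts last in calendar time. In the product defining $E_1$, a plus letter contributes $3/2$, a minus letter contributes at least $1/2$, and an unused position contributes $1$. If $\kappa$ is balanced, its first $k$ letters together contribute at least $(9/8)^{k/3}$. Hence
\begin{equation}\label{inE}
\eta_\kappa\in E_1\ \text{ a.s. for every balanced }\kappa\in\mathcal W .
\end{equation}

Suppose $(L^n)$ is a cheap cover of $E_1$. Put $c=\sup_nL_0^n<1$ and $f_n(\kappa)=\E L_2^n(\eta_\kappa)$. We check the hypotheses of Proposition \ref{category}.

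If two words share their first $k$ letters, \eqref{size} gives a coupling of their paths at expected distance at most $4\cdot2^{-k}/p$. So the law of $\eta_\kappa$ is weakly continuous in $\kappa$ for the product topology, and $f_n$ is Borel.

If $m$ is below the first position of $\kappa$, then $\eta_\kappa$ is constant on $[2^{-m},2]$. So Lemma \ref{block} gives \eqref{W1} and \eqref{W2}.

Finally, let $\kappa=x_1x_2\cdots$, and let $b_k$ be the right endpoint of the interval used by $x_k$. Then $b_k\to0$, and by bounded convergence
\[
f_n(x_kx_{k+1}\cdots)=\E L^n_{b_k}(\eta_\kappa)\longrightarrow L_0^n\le c .
\]
This is \eqref{W3}.

Proposition \ref{category} now gives a balanced $\kappa$ with $\liminf_nf_n(\kappa)<1$. But \eqref{inE} and bounded convergence give $f_n(\kappa)\to1$, a contradiction.
\end{proof}

\begin{proposition}\label{E2}
Let $J'_k=[1-2^{1-k},1-2^{-k}]$, $O_k=\bigcap_{i\le k}G_{J'_i}$ and $E_2=\bigcap_kO_k$. Then $O_k$ is open, $\cE(O_k)\le2^{-k}$, and $E_2$ has no increasing cheap cover.
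\end{proposition}

\begin{proof}
Each $G_J$ is open, and the bound on $\cE(O_k)$ follows from \eqref{fair}. Suppose $(L^n)$ is an increasing cheap cover of $E_2$. Put $U=\lim_nL^n_2$ and $c=\sup_nL_0^n<1$.

We first show that Lemma \ref{block}(b) also holds with $U$ in place of $L_2$. Let $\eta$ and $J$ be as in that lemma, and let $\delta>0$. Choose $n$ with $\E(U-L^n_2)(\eta)\le p\delta$. By bounded convergence, identity (a) of the lemma holds for the nonnegative function $U-L_2^n$. Hence
\[
\E(U-L^n_2)(\eta+X^{J,v,+})\le\delta\qquad\text{for every }v\in\mathcal V.
\]
Applying (b) to $L^n$, we find $v$ with $\E U(\eta+X^{J,v,+})\le\E U(\eta)+2\delta$.

Fix $c'\in(c,1)$. The zero path $\eta_0$ satisfies $U(\eta_0)=c$. We can therefore choose profiles $v^k$ recursively so that
\[
\eta_k=\eta_{k-1}+X^{J'_k,v^k,+}\quad\text{satisfies}\quad\E U(\eta_k)<c'\quad\text{for all }k.
\]
The uniform limit $\eta$ of the $\eta_k$ lies in $E_2$ almost surely and is constant on $[1,2]$. For each $n$, continuity of $L^n$ in time gives
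\[
\E L_2^n(\eta)=\lim_k\E L^n_{1-2^{-k}}(\eta)=\lim_k\E L^n_2(\eta_k)\le c'.
\]
This contradicts $L_2^n\to1$ on $E_2$.
\end{proof}

\subsection{Passing to closed sets}

The sets $E_1$ and $E_2$ depend only on $\omega|_{[0,1]}$. We use the speed of the path on $[1,2]$ to record a witness of membership.

\begin{lemma}\label{closed}
Let $E\subset\Omega$ be a Borel set that depends only on $\omega|_{[0,1]}$. There is a closed set $C\subset E$ such that every cheap cover of $C$, stopped at time $1$, is a cheap cover of $E$.
\end{lemma}

\begin{proof}
Borel sets are analytic \cite[Section 14]{Ke}. So there is a closed set $D\subset C([0,1];\R^d)\times\N^\N$ such that $\omega\in E$ if and only if $(\omega|_{[0,1]},y)\in D$ for some $y$. Put $s_i=2-2^{1-i}$. Let $C$ consist of those $\omega$ for which some $y\in\N^\N$ satisfies
\begin{equation}\label{witness}
(\omega|_{[0,1]},y)\in D,\qquad |\omega(s_i+2^{-i-y_i})-\omega(s_i)|\ge2^{-i}\quad\text{for all }i\ge1 .
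\end{equation}
Clearly $C\subset E$.

Suppose $\omega_r\in C$ converge to $\omega$, with witnesses $y^r$. The $\omega_r$ are equicontinuous, so \eqref{witness} forces $\sup_ry_i^r<\infty$ for each $i$. A subsequence of $(y^r)$ therefore converges in $\N^\N$, and its limit is a witness for $\omega$. Thus $C$ is closed.

Now let $\omega\in E$, and choose $y$ with $(\omega|_{[0,1]},y)\in D$. Let $M^i$ be independent continuous martingales, bounded by $2^{-i}$, that move only on $[s_i,s_i+2^{-i-y_i}]$ and go there from $0$ to $\pm2^{-i}$. Rescaled copies of $u\mapsto\E[\operatorname{sign}W_1\mid W_r,\,r\le u]$ will do.

The random path $\eta=\omega(\cdot\wedge1)+\sum_iM^i$ lies in $C$ almost surely and is a martingale on $[1,2]$. If $(L^n)$ is a cheap cover of $C$, then $L^n(\eta)$ is a bounded martingale on $[1,2]$. Hence $L_1^n(\omega)=\E L_2^n(\eta)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
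Let $C_1\subset E_1$ and $C_2\subset E_2$ be given by Lemma \ref{closed}. Every set has price at most $1$. By Proposition \ref{E1}, $\cE(C_1)=0$ and $C_1$ has no cheap cover. So $\Vl(C_1)=1$.

Stopping at time $1$ preserves the property of being increasing. So Proposition \ref{E2} gives $\Vs(C_2)=1$. Theorem \ref{B}(i), proved below, gives $\Vl(O_k)=\cE(O_k)\le2^{-k}$. Since $C_2\subset O_k$, we get $\Vl(C_2)=0$.

Finally, take $O=O_k$ with $2^{-k}\le\varepsilon$. Urysohn's lemma gives a continuous $F$ with $\one_{C_2}\le F\le\one_O$, and the remaining assertions follow by monotonicity.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:pos}

In this section $T=1$.

\subsection{Extension on a compact space}

Fix $R\in\N$. Let $K=K_R$ be the set of maps $z=(\theta,x):[0,R]\to[0,1]\times\R^d$ such that $\theta(0)=0$, $|x(0)|\le R$, and
\[
0\le\theta(s)-\theta(r)\le s-r,\qquad |x(s)-x(r)|\le(s-r)^{1/3}\qquad(r\le s).
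\]
The set $K$ is compact in the uniform norm, and it contains $z^s=z(\cdot\wedge s)$ whenever it contains $z$.

Let $\mathcal G\subset C(K)$ be the vector space of functions
\begin{equation}\label{gain}
g(z)=\sum_{i=0}^{k-1}h_i(z^{s_i})\cdot(x(s_{i+1})-x(s_i)),
\end{equation}
where $0=s_0<\dots<s_k=R$ and $h_i\in C(K;\R^d)$. Let $\mathcal Q$ be the set of probability measures on $K$ that annihilate $\mathcal G$. These are the laws under which $x$ is a martingale in the filtration of $z$. The set $\mathcal Q$ is nonempty and weakly compact. Put $\Psi(f)=\sup_{Q\in\mathcal Q}\E_Qf$.

Let $\mathcal D_c$ be the smallest $\liminf$-closed class that contains all nonnegative functions $c+g$ with $g\in\mathcal G$. For $f:K\to[0,\infty]$ put
\[
\Phi(f)=\inf\{c:\ f\le Z\text{ for some }Z\in\mathcal D_c\}.
\]

\begin{lemma}\label{compact}
\begin{enumerate}
\item[(a)] If $f\in C(K)$ and $c>\Psi(f)$, then $f\le c+g$ for some $g\in\mathcal G$.
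\item[(b)] $\Phi(f)=\Psi(f)$ for every bounded upper semianalytic $f\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functional $\phi(f)=\inf_{g\in\mathcal G}\max_K(f-g)$ is sublinear on $C(K)$. It is finite because every $g$ vanishes at constant paths. By Hahn--Banach, there is a linear functional $Q\le\phi$ with $Q(f)=\phi(f)$. Since $Q\le\max_K$, it is given by a probability measure. Since $\phi(\pm g)\le0$, it belongs to $\mathcal Q$. Thus $\phi(f)\le\Psi(f)<c$.

(b) Fatou's lemma gives $\Psi\le\Phi$. We extend the reverse inequality first downwards and then upwards, as in \cite{HP}.

Let $f_n\downarrow f$, with $f_n$ bounded, nonnegative and upper semicontinuous. The sets
\[
\{Q\in\mathcal Q:\E_Qf_n\ge\inf_k\Psi(f_k)\}
\]
are nonempty, compact and decreasing. A measure in their intersection shows that $\Psi(f_n)\downarrow\Psi(f)$. Taking the $f_n$ continuous and using (a), we get $\Phi=\Psi$ on bounded nonnegative upper semicontinuous functions. It follows that $\Phi$ is continuous along decreasing sequences of such functions.

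Next let $0\le f_n\uparrow f$ be arbitrary, and let $c>\sup_n\Phi(f_n)$. Choose $Z_n\in\mathcal D_c$ with $f_n\le Z_n$. Then $f\le\liminf_nZ_n\in\mathcal D_c$. So $\Phi(f_n)\uparrow\Phi(f)$.

Now let $0\le f\le M$ be upper semianalytic. For $D\subset K\times[0,M]$, put $u_D(z)=\sup\{y:(z,y)\in D\}$, with $\sup\emptyset=0$. If $D$ is compact, $u_D$ is upper semicontinuous. By the preceding two paragraphs, the monotone set function $I(D)=\Phi(u_D)$ is continuous along increasing sequences of sets and along decreasing sequences of compact sets.

Choquet's theorem \cite[III.28]{DM} states that such a set function satisfies $I(D)=\sup\{I(D'):D'\subset D\text{ compact}\}$ for analytic $D$. Apply it to $D=\{(z,y):0\le y<f(z)\}$. We obtain
\[
\Phi(f)=\sup_{D'}\Phi(u_{D'})=\sup_{D'}\Psi(u_{D'})\le\Psi(f).\qedhere
\]
\end{proof}

\subsection{Transferring hedges to $\Omega$}

Define the clock
\[
\alpha_t(\omega)=t+\sup\sum_i|\omega(u_{i+1})-\omega(u_i)|^3\in[0,\infty],
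\]
where the supremum is over finite partitions of $[0,t]$. If $\alpha_t(\omega)<\infty$, then $\alpha(\omega)$ is continuous on $[0,t]$ \cite[Proposition 5.8]{FV}, and
\begin{equation}\label{control}
\alpha_t-\alpha_u\ge t-u+|\omega(t)-\omega(u)|^3\qquad(u\le t).
\end{equation}

Vovk \cite[Theorem 1]{V08} proved that for $q>2$ the paths of infinite $q$-variation form a $\Vs$-null set; see also \cite[Section 2.3]{PP}. Summing countably many hedges of this set, we obtain for every $\varepsilon>0$ a sequence
\begin{equation}\label{null}
Z'_R\in\cC_\varepsilon\quad(R\in\N)\qquad\text{with}\qquad Z'_R\to\infty\ \text{ on }\{\alpha_1=\infty\}.
\end{equation}

Let $\rho_s(\omega)$ be the unique $t$ with $\alpha_t(\omega)=s$ if there is one, and let $\rho_s(\omega)=1$ otherwise. This is nondecreasing in $s$. It is Borel in $\omega$, because the Borel set $\{(\omega,t):\alpha_t(\omega)=s\}$ has at most one point over each $\omega$ \cite[Section 15]{Ke}. For $t<1$, the event $\{\rho_s\le t\}$ depends only on $\omega|_{[0,t]}$. Thus $\rho_s$ is a stopping time of the raw filtration.

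Put $\Omega_R=\{|\omega(0)|\le R,\ \alpha_1\le R\}$. These sets increase to $\{\alpha_1<\infty\}$. For $\omega\in\Omega_R$ we have $\rho_R(\omega)=1$, and by \eqref{control}
\[
\pi_R(\omega):=\big(\rho_s(\omega),\,\omega(\rho_s(\omega))\big)_{0\le s\le R}\in K_R .
\]

\begin{lemma}\label{transfer}
Let $c<c'$.
\begin{enumerate}
\item[(a)] If $g\in\mathcal G$ and $c+g\ge0$ on $K$, then some $Z\in\cC_{c'}$ equals $c'+g\circ\pi_R$ on $\Omega_R$.
\item[(b)] If $f\in\mathcal D_c$, then some $Z\in\overline{\cC}_{c'}$ satisfies $Z\ge f\circ\pi_R$ on $\Omega_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $g$ as in \eqref{gain}. Suppose that $|\omega(0)|\le R$ and that $\alpha(\omega)$ takes the value $s_i$. Then $s\mapsto(\rho_{s\wedge s_i},\omega(\rho_{s\wedge s_i}))$ is an element of $K$ that is known at time $\rho_{s_i}$. On $(\rho_{s_i},\rho_{s_{i+1}}]$, hold the position given by $h_i$ at this element. In all other cases hold zero. Start with capital $c'$, and stop trading if the capital reaches zero. This defines a capital process.

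For $\omega\in\Omega_R$, the unstopped capital at time $t$ is
\[
c'+g\big(\pi_R(\omega)^{\alpha_t(\omega)}\big)\ge c'-c>0,
\]
since $K$ is stable under stopping. So trading is never stopped on $\Omega_R$, and (a) follows.

(b) The functions $f$ with the stated property form a $\liminf$-closed class. By (a), this class contains the generators of $\mathcal D_c$.
\end{proof}

\subsection{Lower semicontinuous claims}

\begin{proof}[Proof of Theorem \ref{B}(i)]
By \eqref{chain}, it suffices to show that $\Vl(F)\le c$ for every $c>\cE(F)$. Choose bounded continuous functions $0\le F_R\uparrow F$. For $z=(\theta,x)\in K_R$ and $t\in[0,1]$, define
\[
\beta_t(z)=\inf\{s:\ \theta(s)+R^{-2}s\ge t\}\wedge R,\qquad \Lambda_R(z)(t)=x(\beta_t(z)).
\]
The function $\beta_t(z)$ is $R^2$-Lipschitz in $t$ and in $z$. So $\Lambda_R:K_R\to\Omega$ is continuous.

The $\beta_t$ are bounded stopping times that increase with $t$. By optional sampling, $\Lambda_R$ maps each $Q\in\mathcal Q$ to an element of $\cM$. Hence $\Psi(F_R\circ\Lambda_R)\le\cE(F)<c$. Lemmas \ref{compact}(a) and \ref{transfer}(a) give $Z_R\in\cC_c$ with
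\[
Z_R(\omega)\ge F_R(\omega_R)\quad\text{for }\omega\in\Omega_R,\qquad\text{where }\omega_R=\Lambda_R(\pi_R(\omega)).
\]

For $\omega\in\Omega_R$ and $\beta_t=\beta_t(\pi_R(\omega))$, we have $\rho_{\beta_t}+R^{-2}\beta_t=t$. So $\omega_R(t)=\omega(t')$ for some $t'\in[t-1/R,t]$. If $\alpha_1(\omega)<\infty$, it follows that $\omega_R\to\omega$ uniformly. For every $k$ we then have
\[
\liminf_RZ_R(\omega)\ge\lim_RF_k(\omega_R)=F_k(\omega).
\]
With \eqref{null} we get $\liminf_R(Z_R+Z'_R)\ge F$ on all of $\Omega$. Thus $\Vl(F)\le c+\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\subsection{Measurable claims}

An element of $K$ need not describe a continuous path, because $x$ may move while $\theta$ stands still. Let $K^\circ$ be the set of $z\in K$ such that $\theta(R)=1$ and $x=\omega\circ\theta$ for some $\omega\in\Omega$. This $\omega$ is unique, and we denote it by $\hat z$.

The graph of $z\mapsto\hat z$ is closed in $K\times\Omega$. Hence $K^\circ$ and this map are Borel \cite[Sections 14--15]{Ke}. If $\omega\in\Omega_R$ and $z=\pi_R(\omega)$, then $z\in K^\circ$ and $\hat z=\omega$.

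\begin{lemma}\label{stop}
Let $Q\in\mathcal Q$, and let $C\subset\Omega$ be nonempty and compact. There is $P\in\cM$, concentrated on $\{\omega(\cdot\wedge t):\omega\in C,\ t\le1\}$, such that
\[
\E_PF\ge\E_Q\big[F(\hat z)\,;\ z\in K^\circ,\ \hat z\in C\big]
\]
for every universally measurable $F\ge0$.
\end{lemma}

\begin{proof}
For $z=(\theta,x)\in K$, let
\[
\Sigma(z)=\{s\in[0,R]:\ x=\omega\circ\theta\text{ on }[0,s]\text{ for some }\omega\in C\}.
\]
By compactness of $C$, this set is either empty or a closed interval $[0,\sigma(z)]$. Put $\sigma(z)=0$ if it is empty. The set $\{z:s\in\Sigma(z)\}$ is closed and depends only on $z^s$. So $\sigma$ is a stopping time of the right-continuous filtration of $z$.

Put
\[
\beta_t=\inf\{s:\theta(s)\ge t\}\wedge R,\qquad X_t=x(\sigma\wedge\beta_t).
\]
By optional sampling, $X$ is a bounded $Q$-martingale. The event $\{\Sigma=\emptyset\}$ is known at time zero. On it, replace $X$ by the constant path $\omega_0(0)$, for a fixed $\omega_0\in C$. This preserves the martingale property.

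If $\Sigma(z)\ne\emptyset$, choose $\omega\in C$ with $x=\omega\circ\theta$ on $[0,\sigma]$. Since $\theta(\beta_t)=t\wedge\theta(R)$, we get
\[
X_t=\omega\big(\theta(\sigma\wedge\beta_t)\big)=\omega\big(t\wedge\theta(\sigma)\big).
\]
So every path of $X$ is a stopped element of $C$, and in particular is continuous. If $z\in K^\circ$ and $\hat z\in C$, then $\sigma=R$ and $X=\hat z$. The law $P$ of $X$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $e=\sup\{\E_PF:P\in\cM,\ P(\Xi)=1\}$. By \eqref{chain}, $e\le\Vc(F\one_\Xi)$. For the converse, let $c>e$. On $K_R$ define
\[
f_R(z)=\begin{cases}F(\hat z)\wedge R&\text{if }z\in K^\circ\text{ and }\hat z\in\Xi,\\0&\text{otherwise.}\end{cases}
\]
This function is bounded and upper semianalytic.

Let $Q\in\mathcal Q$. The image of $Q|_{K^\circ}$ under $z\mapsto\hat z$ is a finite Borel measure on the Polish space $\Omega$. So the mass it gives to the analytic set $\Xi$ is approximated by compact sets $C\subset\Xi$. For such $C$, the measure $P$ in Lemma \ref{stop} satisfies $P(\Xi)=1$, because $\Xi$ is stable under stopping. It follows that $\E_Qf_R\le e$.

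Lemma \ref{compact}(b) now gives $\Phi(f_R)=\Psi(f_R)\le e<c$. By Lemma \ref{transfer}(b), there is $Z_R\in\overline{\cC}_c$ with $Z_R\ge(F\wedge R)\one_\Xi$ on $\Omega_R$.

Take $Z'_R$ as in \eqref{null}. The class $\{Z:Z+Z'_R\in\overline{\cC}_{c+\varepsilon}\}$ is $\liminf$-closed and contains $\cC_c$, so it contains $Z_R$. Therefore
\[
F\one_\Xi\le\liminf_R\,(Z_R+Z'_R)\in\overline{\cC}_{c+\varepsilon}.
\]
Letting $\varepsilon\downarrow0$ and $c\downarrow e$ completes the proof.
\end{proof}

\medskip
\noindent\textbf{A remaining question.} Theorem \ref{A} shows that one application of $\liminf$ does not give duality for all Borel claims, and Theorem \ref{B} shows that the full closure does. We do not know whether a fixed finite or countable number of applications suffices.

\end{document}
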